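\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title[Dynkin diagrams and homogeneity for tame indices]{Dynkin diagrams and homogeneity for tame indices in cluster categories}
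\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An indecomposable index is tame if its general object is not rigid, while two independent general objects have no extensions. We show that in the cluster category of any quiver with potential, $\Hom$-finite or not, every tame index is a vertex of a canonical Dynkin or tadpole diagram, and that all these diagrams occur. In the $\Hom$-finite case we prove a homogeneity theorem: after reduction at a rigid object, the suspension acts on the diagram by its opposition involution. This is a counterpart, valid for wild Jacobian algebras, of Crawley-Boevey's theorem that $\tau M\cong M$ for almost all indecomposable modules over a tame algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cluster algebras of S.~Fomin and A.~Zelevinsky \cite{FZ} are modelled, in the skew-symmetric case, by the quivers with potentials of \cite{DWZ} and by C.~Amiot's cluster categories \cite{Amiot}. Building on Y.~Palu's work \cite{Palu}, P.-G.~Plamondon \cite{Pla} constructed a cluster character for an arbitrary quiver with potential. It is defined on a subcategory $\cD$ of the cluster category, whose objects have an \emph{index}, and it sends the reachable indecomposable rigid objects to the cluster variables.

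To go beyond cluster monomials, one takes a general object of each index \cite{Pla2}. Following H.~Derksen and J.~Fei \cite{DF}, an indecomposable index is then rigid, tame or wild. It is \emph{tame} if its general object has self-extensions, but no extensions with an independent general object of the same index. The basic examples are the isotropic Schur roots of an acyclic quiver (see \cite{PW}) and the simple closed curves on a marked surface. Over a tame algebra, W.~Crawley-Boevey \cite{CB} proved that almost all indecomposable modules of each dimension satisfy $\tau M\cong M$. Most Jacobian algebras are wild, however, and their tame indices need not be periodic under $\tau$.

In this paper we describe the tame indices of an arbitrary cluster category. Call \emph{lamination} a maximal set $\Lambda$ of pairwise compatible indecomposable indices, each rigid or tame, and let $g_1,\dots,g_r$ be its tame members. A general object $G$ of index $g_i$ has a distinguished self-extension $G\to E\to G\to\Sigma G$, and
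\[
\ind E=\sum_j a_{ij}\,g_j+(\text{a sum of rigid members of }\Lambda),\qquad a_{ij}\in\bN .
\]
Our first result (Theorem \ref{theo::cartan}) holds for every quiver with potential.

\smallskip
\emph{Each connected component of the matrix $(2\delta_{ij}-a_{ij})$ is a Cartan matrix of finite type, or is of tadpole type $L_m$. The component containing $g_i$ depends only on $g_i$.}
\smallskip

All the types $A,B,C,D,E,F,G$ and $L$ occur (Theorem \ref{theo::examples}). Thus a lamination has a finite Weyl group $\fW$, of which the $g_i$ are the fundamental weights, and an opposition involution $i\mapsto i^*$. Our main result (Theorem \ref{theo::homog}) identifies this involution in the category.

\smallskip
\emph{Suppose that the cluster category is $\Hom$-finite. For a general object $G$ of index $g_i$, there is a triangle}
\[
G\longrightarrow U_i\longrightarrow G^*\longrightarrow\Sigma G
\]
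\emph{in which $U_i$ is rigid and compatible with $\Lambda$, and $G^*$ has index $g_{i^*}$.}
\smallskip

So every tame index becomes periodic under the suspension, with period at most two, in a suitable Iyama--Yoshino reduction. For the Kronecker quiver the diagram is $A_1$ and $U_i=0$, which is the familiar isomorphism $\tau M\cong M$. We deduce that a face of the Newton polytope of the cluster character of $G$ is, up to sign, the weight polytope of $g_i$ (Corollary \ref{coro::newton}). We do not know whether the homogeneity theorem holds in the $\Hom$-infinite case.

Related phenomena are known when a Lie group is given in advance. For the quivers with potentials of gauge theories, S.~Cecotti \cite{Cec} and Cecotti--Del Zotto \cite{CDZ} found one-parameter families of modules governed by the Dynkin diagram of the gauge group; our examples are modelled on theirs. H.~Williams \cite{Wil} showed that the relativistic Toda Hamiltonians are cluster characters of non-rigid objects. Here no group is given, and the diagram is extracted from a single tame index.

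Our methods owe several things to earlier work. Stable modules were obtained as minimal images of maps $M\to\tau M$ by K.~Mousavand and C.~Paquette \cite{MP}, who also use incidence varieties like those of Section \ref{sect::stable}. Recognizing a Dynkin diagram from a subadditive function is the method of Vinberg and of Happel--Preiser--Ringel \cite{HPR}. We also use a theorem of Fei \cite{Fei} on tropical $F$-polynomials.

Section \ref{sect::general} recalls cluster categories and general objects. In Section \ref{sect::stable} we attach a one-parameter family of stable modules to each tame index, and in Section \ref{sect::dynkin} we obtain the Dynkin diagram. The homogeneity theorem is proved in Section \ref{sect::homog}, and the examples are in Section \ref{sect::examples}.

The field $k$ is algebraically closed of characteristic zero, and $D=\Hom_k(-,k)$. We write $\Ext^1(X,Y)=\Hom(X,\Sigma Y)$ for objects of a triangulated category. ``Almost all'' means all but finitely many.

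\section{Indices and general objects}\label{sect::general}

\subsection{The setting}
Let $\cC$ be the cluster category of a quiver with potential $(Q,W)$, and let $T=\Sigma^{-1}\Gamma$, where $\Gamma$ is the complete Ginzburg dg algebra. Then $A=\End(T)$ is the Jacobian algebra. Put $F=\Hom(T,-)$, and let $n$ be the number of vertices. Let $\pr T$ be the category of cones $X$ of morphisms $T_1\to T_0$ in $\add T$. The \emph{index} of such a cone is $\ind X=[FT_0]-[FT_1]$. The category $\cD$ consists of the objects $X$ of $\pr T\cap\pr\Sigma T$ with $FX$ finite-dimensional. We use the following results of \cite[Section 3]{Pla}.

\begin{enumerate}
\item[(P1)] The category $\pr T$ is Krull--Schmidt. For $X\in\pr T$ and $Y\in\cC$, the map $\Hom(X,Y)\to\Hom_A(FX,FY)$ is onto, and its kernel consists of the morphisms factoring through $\add\Sigma T$. Each finite-dimensional $A$-module is of the form $FX$ with $X\in\cD$.
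\item[(P2)] For $T'\in\add T$ and $X\in\cD$, there is a natural isomorphism $\Hom(X,\Sigma^2T')\cong D\Hom(T',X)$.
\item[(P3)] There is an additive map $\iota$ on dimension vectors such that $\iota(FX)=\ind X+\ind\Sigma^{-1}X$ for $X\in\cD$. If $X\to E\to Y\to\Sigma X$ is a triangle with $X,Y\in\cD$, and $N$ is the image of $FY\to F\Sigma X$, then $E\in\cD$ and
\[
\ind E=\ind X+\ind Y-\iota(N).
\]
\end{enumerate}

These properties also hold, with $\cD=\cC$, in any $\Hom$-finite $2$-Calabi--Yau triangulated category with split idempotents and a basic cluster-tilting object $T$ \cite{KR,Palu}. All our results apply to such categories too. We refer to them as \emph{the $\Hom$-finite case}; it includes all Jacobi-finite $(Q,W)$ by \cite{Amiot}.

\subsection{Presentations}
An object $X\in\cD$ is the cone of a morphism $T_1\to T_0$, which we identify with the presentation $p:P_1\to P_0$ of $FX$, where $P_l=FT_l$. For a finite-dimensional module $N$, let $h^0(X,N)=\Hom_A(FX,N)$ and $h^1(X,N)$ be the kernel and cokernel of $\Hom_A(p,N)$. The difference of their dimensions is the canonical pairing $\langle\ind X,N\rangle$. Short exact sequences in $N$ give six-term exact sequences, natural in $X$, and $\Ext^1_A(FX,N)\subseteq h^1(X,N)$.

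\begin{lemma}\label{lemm::ext}
For $X,Y\in\cD$ and $N$ finite-dimensional, there is a natural isomorphism $Dh^1(X,N)\cong\Hom_A(N,F\Sigma X)$, and
\[
\dim\Ext^1(Y,X)=\dim h^1(X,FY)+\dim h^1(Y,FX).
\]
\end{lemma}
\begin{proof}
The module $F\Sigma X$ is the kernel of $F\Sigma^2T_1\to F\Sigma^2T_0$. By (P1) and (P2), we have $\Hom_A(N,F\Sigma^2T_l)\cong D\Hom_A(P_l,N)$, which gives the first claim. By (P1), the space $\Hom(Y,\Sigma X)$ maps onto $\Hom_A(FY,F\Sigma X)$. If $T_1'\to T_0'$ has cone $Y$, the kernel of this map is the cokernel of $\Hom(\Sigma T_0',\Sigma X)\to\Hom(\Sigma T_1',\Sigma X)$, which is $h^1(Y,FX)$.
\end{proof}

We call $X$ and $Y$ \emph{orthogonal} if $\Ext^1(X,Y)=0$. By the lemma, this relation is symmetric, and it is an open condition on presentations.

\subsection{General objects}
Let $\fm$ be the radical of $A$, and take closures of its powers. If the cokernel of $p$ modulo $\fm^d$ has dimension less than $d$, then it equals $\Coker p$, by Nakayama's lemma. In this case the cone $X$ of $p$ lies in $\cD$. It depends only on $p$ modulo $\fm^d$, since it is determined by $FX$ and $\ind X$. Each argument below involves finitely many indices and modules of bounded dimension. We may therefore form all varieties of presentations and of modules over the finite-dimensional algebra $A/\fm^d$, with $d$ large, and we do so without further mention.

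By an \emph{index} we mean the index of an object of $\cD$. For an index $g=[P_0]-[P_1]$, where $P_0$ and $P_1$ have no common summand, put $V_g=\Hom_A(P_1,P_0)$. A property holds for the \emph{general object} of index $g$ if it holds for the cones of the elements of a dense open subset of $V_g$. Two indices are \emph{compatible} if they are the indices of two orthogonal objects; a general pair of objects of these indices is then orthogonal. An index is \emph{indecomposable} if its general object is. We recall the following from \cite[Section 4]{DF} and \cite[Section 2]{Pla2}.

\begin{enumerate}
\item[(G1)] Let $\gamma_1,\dots,\gamma_m$ be indices such that $\gamma_l$ and $\gamma_{l'}$ are compatible for $l\neq l'$, and let $[P_0]-[P_1]=\sum\gamma_l$. The cone of a general element of $\Hom_A(P_1,P_0)$ is a sum $G_1\oplus\dots\oplus G_m$, where $(G_l)$ comes from any prescribed dense open subset of $\prod V_{\gamma_l}$.
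\item[(G2)] Each index is, in a unique way, such a sum of indecomposable indices.
\end{enumerate}

\subsection{Laminations and pencils}

\begin{definition}
An index is \emph{rigid} if it is the index of a rigid object. An indecomposable index is \emph{tame} if it is compatible with itself and not rigid. A \emph{lamination} is a maximal set of pairwise compatible indecomposable indices, each of which is rigid or tame.
\end{definition}

By (G2), any set of pairwise compatible rigid or tame indecomposable indices is linearly independent. So it is finite and lies in a lamination. We fix a lamination $\Lambda$, with tame members $g_1,\dots,g_r$. For $x\in\bR\Lambda$, we denote by $x_j$ the coefficient of $g_j$ in $x$. By (G1), (G2) and maximality,
\begin{equation}\label{eq::max}
\text{an index compatible with itself and with all of $\Lambda$ lies in $\bN\Lambda$.}
\end{equation}

\begin{definition}
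An object $X\in\cD$ is \emph{admissible} if $\ind X\in\bN\Lambda$ and $X$ is orthogonal to the general object of index $\gamma$, for each $\gamma\in\Lambda$. A \emph{pencil} is an infinite sequence $(X_t)$ of admissible objects of the same index, with $\dim FX_t$ bounded, such that $X_s$ and $X_t$ are orthogonal for $s\neq t$.
\end{definition}

\begin{lemma}\label{lemm::pencil}
\begin{enumerate}
\item For $\gamma\in\Lambda$, every dense subset of $V_\gamma$ contains the presentations of a pencil.
\item Let $(X_t)$ be a pencil, and let $E_t$ be an iterated extension of at most $m$ copies of $X_t$. Then a subsequence of $(E_t)$ is a pencil.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose the terms one after the other; each has to satisfy finitely many dense open conditions. For (2), note that an object orthogonal to $X_t$ is orthogonal to $E_t$. The dimensions of the $FE_t$ are bounded, and their indices take finitely many values by (P3). Pass to a subsequence of constant index and apply \eqref{eq::max}.
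\end{proof}

By (1), a property holds for the general object of index $\gamma$ as soon as every pencil in some fixed dense open subset of $V_\gamma$ has a term with this property. This principle spares us from forming cones in algebraic families.

\section{Stable modules}\label{sect::stable}

\subsection{Supports}
Put $\theta=\sum_{\gamma\in\Lambda}\gamma$. Following King \cite{King}, a finite-dimensional module $N$ is \emph{semistable} if $\langle\theta,N\rangle=0$ and $\langle\theta,N'\rangle\le0$ for all submodules $N'$. The semistable modules form an exact abelian subcategory, whose simple objects are the \emph{stable} modules.

\begin{lemma}\label{lemm::support}
Let $X$ be admissible and $\gamma\in\Lambda$.
\begin{enumerate}
\item We have $\langle\gamma,N\rangle\ge0$ for the quotients $N$ of $FX$, and $\langle\gamma,N\rangle\le0$ for the finite-dimensional submodules $N$ of $F\Sigma X$.
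\item If $S$ is stable, then $\langle\gamma,S\rangle=0$, and the following are equivalent: $h^0(X,S)\neq0$; $S$ is a quotient of $FX$; $h^1(X,S)\neq0$; $S$ embeds in $F\Sigma X$.
\item The set $\Supp X$ of isomorphism classes of such $S$ is finite. It is empty if and only if $X$ is rigid. Orthogonal admissible objects have disjoint supports.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $G$ be general of index $\gamma$. By Lemma \ref{lemm::ext}, both $h^1(G,FX)$ and $\Hom_A(FG,F\Sigma X)$ vanish. So $h^1(G,N)=0$ in the first case, and $h^0(G,N)=0$ in the second.

(2) By (1) and stability, a non-zero map $FX\to S$ is onto, and a non-zero map $S\to F\Sigma X$ is injective. In either case the numbers $\langle\gamma,S\rangle$ all have the same weak sign and sum to zero, so they vanish. If we had $\langle\gamma,S\rangle\neq0$, such a map would exist for $X=G$, a contradiction. Hence $h^0(X,S)$ and $h^1(X,S)$ have the same dimension.

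(3) For distinct $S_1,\dots,S_m$ in $\Supp X$, the image of $FX\to\bigoplus S_l$ is semistable and maps onto each $S_l$, so it is the whole sum. Thus $m\le\dim FX$. A common element of $\Supp X$ and $\Supp Y$ gives a non-zero map $FX\to F\Sigma Y$, so $X$ and $Y$ are not orthogonal. If $X$ is not rigid, there is a non-zero map $FX\to F\Sigma X$. Its image is semistable by (1), and has a stable quotient.
\end{proof}

\subsection{The family attached to a tame index}
By a \emph{component} we mean an irreducible component of the variety of stable modules of some dimension vector. All orbits in a component have the same dimension, so they are closed.

\begin{proposition}\label{prop::family}
There are pairwise distinct components $\cZ_1,\dots,\cZ_r$ with the following properties.
\begin{enumerate}
\item The support of a general object $G$ of index $g_i$ has a single element $S(G)$. It lies in $\cZ_i$ and in no other component.
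\item The component $\cZ_i$ has infinitely many orbits, all of codimension one.
\item As $G$ runs through a dense open subset of $V_{g_i}$, almost all orbits of $\cZ_i$ occur as $S(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $P_1$, $P_0$ and components $\cZ^1,\dots,\cZ^m$. Let $\cI$ be the variety of tuples $(p,S_1,\dots,S_m,\varphi)$, where $p\in\Hom_A(P_1,P_0)$, the $S_l\in\cZ^l$ are pairwise non-isomorphic, and $\varphi:P_0\to\bigoplus S_l$ is a surjection with $\varphi p=0$. The tuples $(S_1,\dots,S_m,\varphi)$ form an open subset of a vector bundle over $\prod\cZ^l$. As $P_1$ is projective, $\cI$ is a vector bundle over this open subset. So $\cI$ is irreducible, if it is not empty.

If the cone of $p$ is admissible, the fibre of $\cI$ over $p$ is a finite disjoint union of non-empty closed \emph{pieces}, one for each tuple of distinct elements of its support in $\prod\cZ^l$. Suppose that $\cI$ dominates $\Hom_A(P_1,P_0)$. A constructible subset of $\cI$ which is not dense contains no irreducible component of a general fibre, for dimension reasons. Hence:
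\begin{itemize}
\item[$(*)$] if a constructible subset of $\cI$ meets the general fibre in a union of pieces, then it contains all of these pieces or none of them.
\end{itemize}

Let $G$ be general of index $g_i$; its support is not empty. Only finitely many components can meet it, and meeting a given one is a constructible condition on $V_{g_i}$. Suppose that (1) fails because the support has two elements. Then there are components $\cZ^1,\cZ^2$ such that the general $G$ has distinct elements of its support in $\cZ^1$ and $\cZ^2$. Form $\cI$ over $V_{2g_i}$. Consider the constructible subset where $p\cong q\oplus q'$, with $q,q'\in V_{g_i}$ and with $\Coker q$ mapping non-trivially to both $S_1$ and $S_2$. By (G1), a general $p$ has cone $G\oplus G'$, where $G$ and $G'$ are general and orthogonal. They are indecomposable and have disjoint supports. So our subset contains the pieces for which $S_1$ and $S_2$ come from the same summand, and no others. Pieces of both kinds exist, which contradicts $(*)$.

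Thus $\Supp G=\{S(G)\}$. Choose a component $\cZ_i$ which contains $S(G)$ for general $G$. For $m=1$, the irreducible variety $\cI$ dominates both $V_{g_i}$ and $\cZ_i$. So $S(G)$ lies in any prescribed invariant dense open subset of $\cZ_i$ for general $G$, which proves (1). Also, the modules $S(G)$ in (3) fill a dense open subset of $\cZ_i$.

The terms of a pencil have disjoint supports, so $\cZ_i$ has infinitely many orbits. If $p$ presents $G$, the function $S\mapsto\det\Hom_A(p,S)$ on $\cZ_i$ vanishes exactly on the orbit of $S(G)$. This orbit therefore has codimension one, which gives (2). It follows that a proper closed invariant subset of $\cZ_i$ is a finite union of orbits, and this gives (3).

Finally, suppose that $\cZ_i=\cZ_j$ with $i\neq j$. Form $\cI$ with $m=1$ for the index $g_i+g_j$. The general fibre has two pieces, and exactly one of them comes from a summand of index $g_i$. This again contradicts $(*)$.
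\end{proof}

We denote by $\alpha_i$ the dimension vector of the modules in $\cZ_i$.

\subsection{Reading the index from the support}

\begin{lemma}\label{lemm::detect}
\begin{enumerate}
\item Let $X$ be admissible of index $x$. If $\Supp X$ meets a component $\cZ$ with infinitely many orbits, then $\cZ=\cZ_j$ for some $j$ with $x_j>0$.
\item Let $(X_t)$ be a pencil of index $x$, with $x_j>0$. Then $\Supp X_t$ meets $\cZ_j$ for almost all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p\in V=\Hom_A(P_1,P_0)$ present $X$, and let $S\in\cZ\cap\Supp X$. The function $(q,S')\mapsto\det\Hom_A(q,S')$ on $V\times\cZ$ vanishes at $(p,S)$. It does not vanish on all of $\{p\}\times\cZ$, since $\Supp X$ is finite. An irreducible component of its zero set through $(p,S)$ is thus a hypersurface, whose fibre over $p$ has dimension less than $\dim\cZ$. So this hypersurface dominates $V$, and the support of the cone of a general element of $V$ meets $\cZ$. Conclude by (G1) and Proposition \ref{prop::family}(1).

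(2) Let $p\in\Hom_A(P_1,P_0)$ present $X_t$. Having a cokernel with a quotient in the closure $\overline{\cZ}_j$ is a closed condition on presentations, because quiver Grassmannians are projective. It holds generically by (G1), so $FX_t$ has a quotient $N_t$ in $\overline{\cZ}_j$. This quotient is semistable by Lemma \ref{lemm::support}(1).

The semistable part of $\overline{\cZ}_j$ maps onto an irreducible curve in King's moduli space, by Proposition \ref{prop::family}(2). Its non-stable part maps to a proper closed subset of this curve, which is finite. So the stable factors of the non-stable semistable modules in $\overline{\cZ}_j$ fall into finitely many isomorphism classes \cite{King}. Since the $X_t$ have disjoint supports, almost all of these supports avoid those classes. For such $t$, the module $N_t$ is stable and lies in $\cZ_j$.
\end{proof}

\section{The Dynkin diagram}\label{sect::dynkin}

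\subsection{Self-extensions}
Let $X$ be admissible, and let $S$ be a stable submodule of $F\Sigma X$. By Lemma \ref{lemm::support}(2) and (P1), there is a morphism $\varepsilon:X\to\Sigma X$ such that $F\varepsilon$ has image $S$. We call a triangle $X\to E\to X\xrightarrow{\varepsilon}\Sigma X$ a \emph{self-extension along $S$}. If $K$ is the kernel of $F\varepsilon$, we have exact sequences
\begin{equation}\label{eq::seq}
FX\to FE\to K\to0\qquad\text{and}\qquad 0\to F\Sigma X/S\to F\Sigma E\to F\Sigma X .
\end{equation}

Now let $G$ be general of index $g_i$, and let $E$ be its self-extension along $S(G)$. By (P3), it has index $2g_i-\iota(\alpha_i)$. By Lemma \ref{lemm::pencil}, this index lies in $\bN\Lambda$ and $E$ is admissible. So we can write
\begin{equation}\label{eq::def}
2g_i-\iota(\alpha_i)=\sum_{j=1}^r a_{ij}\,g_j+u_i ,
\end{equation}
where $a_{ij}\in\bN$ and $u_i$ is a sum of rigid members of $\Lambda$. Put $c_{ij}=2\delta_{ij}-a_{ij}$.

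\subsection{Classification}
The \emph{tadpole matrix} $L_m$ is the Cartan matrix of type $A_m$ with its last diagonal entry replaced by $1$.

\begin{theorem}\label{theo::cartan}
We have $a_{ij}\neq0$ if and only if $a_{ji}\neq0$. Each connected component of $C=(c_{ij})$ is a Cartan matrix of finite type or a tadpole matrix. The component containing $g_i$ does not depend on the choice of a lamination containing $g_i$.
\end{theorem}
\begin{proof}
Suppose that $a_{ij}>0$ with $i\neq j$. Take a pencil of general objects of index $g_i$, and the pencil of their self-extensions. By Lemma \ref{lemm::detect}(2), the supports of the latter contain infinitely many distinct members of $\cZ_j$. By Proposition \ref{prop::family}(3), we can thus find general objects $G$ and $G'$, of indices $g_i$ and $g_j$, such that $S'=S(G')$ lies in the support of the self-extension $E$ of $G$. Put $S=S(G)$; it is not isomorphic to $S'$.

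Since $\Hom_A(S',F\Sigma G)=0$, the second sequence in \eqref{eq::seq} shows that $S'$ embeds in $F\Sigma G/S$, and hence that $\Ext^1_A(S',S)\neq0$. Let $E'$ be the self-extension of $G'$, and let $K'$ be the kernel of $FG'\to S'$. We have $\Ext^1_A(FG',S)\subseteq h^1(G',S)=0$. So $\Hom_A(K',S)$ maps onto $\Ext^1_A(S',S)$, and is not zero. As $K'$ is a quotient of $FE'$, we get $S\in\Supp E'$. Lemma \ref{lemm::detect}(1) now gives $a_{ji}>0$.

Next, let $\nu_j>0$ be the dimension of $FG$ for a general $G$ of index $g_j$. By (G1) and semicontinuity, $\dim FE\ge\sum_ja_{ij}\nu_j$. On the other hand, \eqref{eq::seq} gives $\dim FE\le2\nu_i-\dim S$. Therefore
\begin{equation}\label{eq::vinberg}
\sum_jc_{ij}\nu_j>0\qquad\text{for all }i .
\end{equation}
In particular $a_{ii}\le1$. A component on which all $a_{ii}$ vanish is an indecomposable generalized Cartan matrix. It has finite type by \eqref{eq::vinberg} and Vinberg's criterion \cite[Corollary 4.3]{Kac}.

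For any other component, take two copies of its diagram without the loops, and join the two copies of $i$ by a simple edge whenever $a_{ii}=1$. We obtain an indecomposable generalized Cartan matrix which still satisfies \eqref{eq::vinberg}, and so has finite type. It has an automorphism without fixed vertex, so it is of type $A_{2m}$. Our component is then $L_m$.

Finally, the image of any non-zero map $FG\to F\Sigma G$ is semistable, and so has $S(G)$ as a quotient. Hence $S(G)$ is the smallest such image, and $\alpha_i$ depends only on $g_i$. By (G2), so does the decomposition \eqref{eq::def}. Iterating gives the last claim.
\end{proof}

\begin{corollary}\label{coro::indep}
The vectors $\iota(\alpha_1),\dots,\iota(\alpha_r)$, and hence the $\alpha_i$, are linearly independent. If $\Lambda$ has $s$ rigid members, then $2r+s\le n$.
\end{corollary}
\begin{proof}
The matrix $C$ is invertible, which gives the first claim. The $\alpha_i$ are annihilated by the $r+s$ independent members of $\Lambda$, which gives the second.
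\end{proof}

\subsection{The Weyl group}
Put $\mu_j=2/c_{jj}\in\{1,2\}$ and $\rho_j=\mu_j\,\iota(\alpha_j)\in\bR\Lambda$. The coefficient of $g_l$ in $\rho_j$ is $\mu_jc_{jl}$. By \eqref{eq::vinberg}, these numbers form a Cartan matrix of finite type. Let $R\subseteq\bR\Lambda$ be the span of the rigid members, so that $\bR\Lambda=R\oplus\bigoplus_j\bR\rho_j$. The reflections
\[
s_j(x)=x-x_j\,\rho_j
\]
fix $R$ and generate a finite Weyl group $\fW$. The $\rho_j$ are its simple roots, and modulo $R$ the $g_i$ are its fundamental weights. Let $w_0$ be the longest element of $\fW$. The \emph{opposition involution} is defined by $-w_0g_i\equiv g_{i^*}$ modulo $R$.

\section{Homogeneity}\label{sect::homog}

In this section we are in the $\Hom$-finite case. Let $U$ be the sum of the rigid objects whose indices are the rigid members of $\Lambda$.

\begin{theorem}\label{theo::homog}
Let $G$ be general of index $g_i$, and let
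\[
G\longrightarrow U_i\longrightarrow G^*\longrightarrow\Sigma G
\]
be a triangle whose first morphism is a minimal left $\add U$-approximation. Then $\ind G^*=g_{i^*}$ and $\ind U_i=g_{i^*}+w_0g_i$.
\end{theorem}

The proof has two ingredients. Dimensions of morphism spaces are linear in the index along pencils, and the whole Weyl group orbit of an index is realized by submodules. Together they force the maps between independent general objects to factor through $\add U$.

We will use duality. The category $\cC^{op}$ has the cluster-tilting object $\Sigma T$, for which the role of $F$ is played by $DF\Sigma$. It has the same spaces of presentations, with $\ind$ and $\iota$ changed in sign. So it has the same pencils and self-extensions, and the same matrix $C$. Each statement below on semistable submodules of $F\Sigma X$ therefore has a \emph{dual}, on semistable quotients of $FX$.

\subsection{Linearity}

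\begin{lemma}\label{lemm::linear}
Let $N$ be a finite-dimensional module and $Z$ an object of $\cC$. Let $h(X)$ be the dimension of $h^1(X,N)$, of $\Hom(X,Z)$ or of $\Hom(Z,X)$. There is a linear form $\lambda$ on $\bR\Lambda$ such that, for every pencil $(X_t)$ of index $x$, we have $h(X_t)=\lambda(x)$ for almost all $t$. For $\gamma\in\Lambda$, the number $\lambda(\gamma)$ is the generic, that is minimal, value of $h$ on $V_\gamma$.
\end{lemma}
\begin{proof}
The Harder--Narasimhan filtration gives submodules $N_1\subseteq N_2\subseteq N$ such that $\theta$ is positive on the non-zero quotients of $N_1$, the module $N_2/N_1$ is semistable, and $\theta$ is negative on the non-zero submodules of $N/N_2$. By Lemmas \ref{lemm::ext} and \ref{lemm::support}(1), we have $h^1(X_t,N_1)=0$ and $h^0(X_t,N/N_2)=0$. For almost all $t$, the support of $X_t$ contains no stable factor of $N_2/N_1$. Then
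\[
\dim h^0(X_t,N)=\langle x,N_1\rangle\qquad\text{and}\qquad\dim h^1(X_t,N)=-\langle x,N/N_2\rangle ,
\]
and both are linear in $x$. The other two cases follow from
\[
\dim\Hom(X,Z)=\dim h^0(X,FZ)+\dim h^1(X,F\Sigma^{-1}Z)
\]
and $\Hom(Z,X)\cong D\Hom(X,\Sigma^2Z)$. The last claim follows from Lemma \ref{lemm::pencil}(1) and semicontinuity.
\end{proof}

\subsection{Semistable submodules}

\begin{lemma}\label{lemm::realize}
Let $(X_t)$ be a pencil of index $x$, and let $N_t\subseteq F\Sigma X_t$ be semistable submodules. After passing to a subsequence, there are triangles $X_t\to E_t\to Y_t\to\Sigma X_t$ such that:
\begin{enumerate}
\item $(E_t)$ and $(Y_t)$ are pencils of iterated extensions of $X_t$;
\item $N_t$ is the kernel of $F\Sigma X_t\to F\Sigma E_t$, so that $\ind E_t-\ind Y_t=x-\iota(N_t)$;
\item all stable factors of $N_t$ lie in $\cZ_1\cup\dots\cup\cZ_r$.
\end{enumerate}
\end{lemma}
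\begin{proof}
We may assume that the $N_t$ have the same number of stable factors, and we use induction on this number. If it is zero, take $E_t=X_t$ and $Y_t=0$.

Otherwise, choose semistable submodules $N'_t\subset N_t$ with $S_t=N_t/N_t'$ stable, and let $X_t\to E'_t\to Y'_t$ be the triangles given by induction. Then $S_t$ is a submodule of $F\Sigma E'_t$. Let $E_t$ be a self-extension of $E_t'$ along it. By \eqref{eq::seq}, the composition $X_t\to E'_t\to E_t$ satisfies (2). By the octahedral axiom, its cone $Y_t$ is an extension of $E'_t$ by $Y'_t$. Now (1) follows from Lemma \ref{lemm::pencil}(2).

The $S_t$ are pairwise non-isomorphic and of bounded dimension. So infinitely many of them lie in one component, which is some $\cZ_j$ by Lemma \ref{lemm::detect}(1).
\end{proof}

For $X$ admissible, the module $F\Sigma X$ has a largest semistable submodule $I(X)$. It also has a largest semistable submodule $I_j(X)$ all of whose stable factors lie in $\cZ_j$. Let $\ell_j(X)$ be the number of stable factors of $I_j(X)$, counted with multiplicity. By Lemma \ref{lemm::realize}(3), almost all terms of a pencil have the following property, and hence so do the general objects of each index in $\Lambda$:
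\begin{equation}\label{eq::factors}
\text{all stable factors of $I(X)$ lie in $\cZ_1\cup\dots\cup\cZ_r$.}
\end{equation}

For a module $M$ and a class $\eta$ in the Grothendieck group of projective modules, put $f_M(\eta)=\max_{M'\subseteq M}\langle\eta,M'\rangle$. If $L$ is the cokernel of a presentation of weight $m\eta$, then clearly $\dim\Hom_A(L,M)\ge mf_M(\eta)$. Fei's theorem \cite[Theorem 3.6]{Fei} says that, for given $M$ and $\eta$, equality holds for some $m\ge1$ and some such $L$.

\begin{lemma}\label{lemm::length}
For each $j$, there is an integer $m_j\ge\mu_j$ such that, for every pencil $(X_t)$ of index $x$, we have $\ell_j(X_t)=m_jx_j$ for almost all $t$.
\end{lemma}
\begin{proof}
Fix the pencil. Only finitely many dimension vectors $\beta$ occur for submodules of the $F\Sigma X_t$ and of the $F\Sigma G$, with $G$ general of index in $\Lambda$. By Corollary \ref{coro::indep}, we can choose $\eta$ with $c=\langle\eta,\alpha_j\rangle>0$, such that $\langle\eta,\beta\rangle<0$ for each of these $\beta$ which is a non-negative combination of the $\alpha_l$ involving some $l\neq j$. Adding a large multiple of $\theta$ to $\eta$, we also get $\langle\eta,\beta\rangle<0$ whenever $\langle\theta,\beta\rangle<0$. Then
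\[
f_{F\Sigma X}(\eta)=c\,\ell_j(X)
\]
for each of these objects $X$ which satisfies \eqref{eq::factors}.

The set of dimension vectors of submodules of $F\Sigma G$ is constant for general $G$ of index $\gamma\in\Lambda$. So $\ell_j(G)$ is constant too. By Proposition \ref{prop::family}(1), it is zero if $\gamma\neq g_j$, and it is an integer $m_j\ge1$ if $\gamma=g_j$.

The existence of a submodule of given dimension vector in $F\Sigma X$, the kernel of $F\Sigma^2T_1\to F\Sigma^2T_0$, is a closed condition on the presentation. By (G1), we get $f_{F\Sigma X_t}(\eta)\ge c\,m_jx_j$.

For the reverse inequality, choose a general $G_\gamma$ for each $\gamma\in\Lambda$, and apply Fei's theorem to $\bigoplus_\gamma F\Sigma G_\gamma$. We obtain $m$ and $L$ with $\dim\Hom_A(L,F\Sigma G_\gamma)=mf_{F\Sigma G_\gamma}(\eta)$ for every $\gamma$. Let $\lambda$ be the linear form of Lemma \ref{lemm::linear} for $h^1(-,L)$. Then $\lambda(\gamma)\le mf_{F\Sigma G_\gamma}(\eta)$. So, for almost all $t$,
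\[
mf_{F\Sigma X_t}(\eta)\le\dim\Hom_A(L,F\Sigma X_t)=\lambda(x)\le m\,c\,m_jx_j .
\]

It remains to exclude the case where $a_{jj}=1$ and $m_j=1$. By Lemma \ref{lemm::detect}(2), there is then a general $G$ of index $g_j$ whose self-extension $G\to E\xrightarrow{b}G$ is such that $F\Sigma E$ has a submodule $S'$ in $\cZ_j$. Put $S=S(G)$, so that $I_j(G)=S$. The module $S'$ cannot lie in $F\Sigma G/S$, as this would give $m_j\geq2$. By \eqref{eq::seq}, it maps isomorphically onto $S\subseteq F\Sigma G$. Hence $b^*:h^1(G,S)\to h^1(E,S)$ is not zero.

The orbit of $S$ is not open in $\cZ_j$, so there is a non-split extension $0\to S\to N\to S\to0$. Since $I_j(G)=S$, the spaces $h^1(G,S)$ and $h^1(G,N)$ are one-dimensional, and so are $h^0(G,S)$ and $h^0(G,N)$. The connecting map $h^0(G,S)\to h^1(G,S)$ is therefore bijective. But $b^*$ vanishes on $h^0(G,S)$, since the composition $FE\to FG\to S$ is zero. By naturality it vanishes on $h^1(G,S)$, a contradiction.
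\end{proof}

If $X$ has index $x$, the \emph{weight} of a semistable submodule $N$ of $F\Sigma X$, or of a semistable quotient $N$ of $FX$, is $x-\iota(N)$.

\begin{proposition}\label{prop::reflect}
Let $(X_t)$ be a pencil of index $x$.
\begin{enumerate}
\item Suppose that each $F\Sigma X_t$ has a semistable submodule of weight $\xi$, and that $\xi_j\ge0$. Then almost all of them have one of weight $s_j\xi$.
\item For each $w\in\fW$, almost all $F\Sigma X_t$ have a semistable submodule of weight $wx$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since the hypothesis passes to subsequences, it suffices to find one such $t$. Let $N_t$ have weight $\xi$, and apply Lemma \ref{lemm::realize}. We get exact sequences
\[
0\to F\Sigma X_t/N_t\to F\Sigma E_t\to F\Sigma Y_t .
\]
The last map sends $I_j(E_t)$ into $I_j(Y_t)$. By Lemma \ref{lemm::length}, for almost all $t$, the kernel of this restriction has at least
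\[
\ell_j(E_t)-\ell_j(Y_t)=m_j\xi_j\ge\mu_j\xi_j
\]
stable factors, all in $\cZ_j$. So $F\Sigma X_t/N_t$ has a semistable submodule of dimension vector $\mu_j\xi_j\alpha_j$. Its preimage has weight $\xi-\xi_j\rho_j=s_j\xi$.

(2) The zero submodule has weight $x$, which is dominant. If $w=s_{j_q}\cdots s_{j_1}$ is a reduced expression, then $(s_{j_{l-1}}\cdots s_{j_1}x)_{j_l}\ge0$ for all $l$. So (1) applies at each step.
\end{proof}

\subsection{Proof of the homogeneity theorem}
For $Z$ orthogonal to $U$, let $Z^*$ be the cone of a minimal left $\add U$-approximation of $Z$. By \cite[Section 4]{IY}, the object $Z^*$ is orthogonal to $U$, and $Z\mapsto Z^*$ is the suspension of the reduction of $\cC$ at $U$. In particular, $\Ext^1(Z^*,Z'^*)\cong\Ext^1(Z,Z')$. By minimality, $Z^*$ has no non-zero summand in $\add U$. If $X$ is also orthogonal to $U$, the long exact sequence gives
\begin{equation}\label{eq::stablehom}
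\Ext^1(Z^*,X)\cong\Hom(Z,X)/(U),
\end{equation}
where $(U)$ denotes the morphisms factoring through $\add U$.

\begin{lemma}\label{lemm::thick}
If $Z$ is orthogonal to the general object of each index in $\Lambda$, then so is $Z^*$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the linear form of Lemma \ref{lemm::linear} for $\Ext^1(Z^*,-)$. It is non-negative on $\Lambda$ and vanishes on $R$. Fix $i$, and choose a pencil $(G_t)$ of index $g_i$ whose terms are orthogonal to $Z$. By Proposition \ref{prop::reflect}(2) and Lemma \ref{lemm::realize}, there are triangles $G_t\to E_t\to Y_t\to\Sigma G_t$, where $(E_t)$ and $(Y_t)$ are pencils with $\ind E_t-\ind Y_t=w_0g_i$.

Since $\Ext^1(Z,G_t)=0$, the map $\Hom(Z,E_t)\to\Hom(Z,Y_t)$ is onto. By \eqref{eq::stablehom}, we get $\lambda(\ind E_t)\ge\lambda(\ind Y_t)$. Thus
\[
0\le\lambda(w_0g_i)=-\lambda(g_{i^*}),
\]
and $\lambda(g_{i^*})=0$. As $i$ is arbitrary, $\lambda=0$.
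\end{proof}

\begin{proof}[Proof of Theorem \ref{theo::homog}]
Take any pencil $(G_t)$ of index $g_i$, with triangles $G_t\to U_t\to G_t^*\to\Sigma G_t$. It is enough to find one term for which the conclusion holds. The $G_t^*$ are pairwise orthogonal. Their indices and the dimensions of the $FG_t^*$ are bounded. By Lemma \ref{lemm::thick} and \eqref{eq::max}, we may assume that $(G_t^*)$ is a pencil, of index $y$.

Let $N_t$ be the image of the middle map in the exact sequence
\[
FU_t\longrightarrow FG_t^*\longrightarrow F\Sigma G_t\longrightarrow F\Sigma U_t .
\]
It is semistable by Lemma \ref{lemm::support}(1). Since $U$ has empty support, $N_t$ is both the largest semistable submodule $I(G_t)$ of $F\Sigma G_t$ and the largest semistable quotient of $FG_t^*$. By (P3),
\begin{equation}\label{eq::index}
g_i+y=\ind U_t+\iota(N_t).
\end{equation}

Order $\bR\Lambda/R$ by declaring the non-negative combinations of the $\rho_j$ to be non-negative. By \eqref{eq::factors}, Proposition \ref{prop::reflect}(2) and its dual, for almost all $t$ we have
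\[
\iota(N_t)\ge g_i-w_0g_i\qquad\text{and}\qquad\iota(N_t)\ge y-w_0y .
\]
In view of \eqref{eq::index}, this says that $y\ge-w_0g_i$ and $g_i\ge-w_0y$. The involution $-w_0$ preserves the order, so $y\equiv g_{i^*}$ modulo $R$.

Let $V$ be an indecomposable summand of $U$, and let $V\to H\to V'\to\Sigma V$ be its Auslander--Reiten triangle. If $X$ is orthogonal to $V$, then $\Sigma V$ is not a summand of $X$. So the multiplicity of $V$ in $X$ is
\[
\dim\Hom(V,X)-\dim\Hom(H,X)+\dim\Hom(V',X).
\]
By Lemma \ref{lemm::linear}, this multiplicity is given on almost all terms of any pencil by a linear form in the index. Evaluating on general objects shows that this form is the coefficient of $\ind V$. Since $V$ is not a summand of $G_t^*$, we conclude that $y=g_{i^*}$.

Finally, $\iota(N_t)$ and $g_i-w_0g_i$ both lie in the span of the $\rho_j$, and they agree modulo $R$ by \eqref{eq::index}. So they are equal, and $\ind U_t=g_{i^*}+w_0g_i$.
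\end{proof}

\begin{remark}
Suppose that the tame index $g$ is compatible with no non-zero rigid index. Then $U=0$, and the theorem says that $\Sigma G$ has index $g^*$ for a general $G$ of index $g$.
\end{remark}

\subsection{Application to cluster characters}
Let $G$ have index $g$, and let $d$ be the dimension vector of $FG$. By (P3), the cluster character of \cite{Palu,Pla} can be written as
\[
X'_G=\sum_e\chi\big(\Gr_e(FG)\big)\,x^{-(g-\iota(d-e))}.
\]
Call \emph{semistable part} of $X'_G$ the sum of the terms with $\langle\theta,d-e\rangle=0$. For $G$ admissible, these are the terms on the face of the polytope of submodules of $FG$ on which $\theta$ is maximal.

\begin{corollary}\label{coro::newton}
Let $G$ be general of index $g_i$. The set of weights of the semistable quotients of $FG$ is stable under $\fW$. The Newton polytope of the semistable part of $X'_G$ is the convex hull of $-\fW g_i$, and each of its vertices has coefficient $1$.
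\end{corollary}
\begin{proof}
By duality, we may study instead the set $\Omega(G)$ of weights of the semistable submodules of $F\Sigma G$. There are finitely many possible weights. So, if $\Omega(G)$ is not stable under $\fW$ for general $G$, there are $\xi$, $j$ and a pencil $(G_t)$ of general objects such that $\xi\in\Omega(G_t)$ and $s_j\xi\notin\Omega(G_t)$ for all $t$. By Proposition \ref{prop::reflect}(1), we must have $\xi_j<0$.

Put $u=g_{i^*}+w_0g_i\in R$. By the proof of Theorem \ref{theo::homog}, the map $N\mapsto I(G_t)/N$ is a bijection from the semistable submodules of $F\Sigma G_t$ to the semistable quotients of $FG_t^*$. It changes a weight $\zeta$ into $u-\zeta$. As $(u-\xi)_j>0$, the dual of Proposition \ref{prop::reflect}(1) gives a quotient of weight $s_j(u-\xi)=u-s_j\xi$. Hence $s_j\xi\in\Omega(G_t)$, a contradiction.

So $\Omega(G)$ is stable under $\fW$. It contains $g_i$, and lies in $g_i-\sum_j\bR_{\ge0}\rho_j$ by \eqref{eq::factors}. Its convex hull is therefore that of $\fW g_i$. If two semistable submodules have the same extremal weight, then so do their sum and their intersection, and they coincide by Corollary \ref{coro::indep}. The corresponding quiver Grassmannian is thus a point.
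\end{proof}

\section{All types occur}\label{sect::examples}

\begin{theorem}\label{theo::examples}
Every indecomposable Cartan matrix of finite type, and every tadpole matrix, is a connected component of the matrix $C$ of a lamination for some Jacobi-finite quiver with potential.
\end{theorem}
\begin{proof}
We compose paths from right to left, so that an arrow $v\to w$ gives a morphism $P_v\to P_w$. We use the formula of \cite[Section 3]{Palu}, which in our notation reads
\begin{multline}\label{eq::palu}
\langle\iota(N),N'\rangle=\dim\Hom_A(N,N')-\dim\Ext^1_A(N,N')\\
+\dim\Ext^1_A(N',N)-\dim\Hom_A(N',N).
\end{multline}

\emph{The simply-laced types} (compare \cite{Cec}). Let $\Delta$ be a simply-laced Dynkin diagram, with Cartan matrix $(c^\Delta_{vw})$. For each oriented edge $h$, with reverse $\bar h$, choose a sign $\epsilon(h)=-\epsilon(\bar h)$. The quiver has two vertices $v,v'$ and two arrows $a,b:v'\to v$ for each vertex $v$ of $\Delta$. It also has an arrow $\phi_h:v\to w'$ for each oriented edge $h$ from $v$ to $w$. Put
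\[
W=\sum_h\epsilon(h)\,a\,\phi_{\bar h}\,b\,\phi_h .
\]
The Jacobian relations are $a\phi_hb=b\phi_ha$, and $\sum_h\epsilon(h)\phi_{\bar h}z\phi_h=0$ for $z\in\{a,b\}$, where $h$ runs over the edges leaving a given vertex. So the letters $a$ and $b$ can be permuted along a path, and the $\phi_h$ obey the relations of the preprojective algebra of $\Delta$. That algebra is finite-dimensional, and hence so is $A$.

Let $g_v=[P_v]-[P_{v'}]$, and let $G_v(\lambda)$ be the cone of $a-\lambda b:P_{v'}\to P_v$. If $\lambda\neq\mu$, every path from $v'$ to $w$ is a linear combination of elements which begin with $a-\lambda b$ or end with $a-\mu b$. So $G_v(\lambda)$ and $G_w(\mu)$ are orthogonal for all $v$ and $w$, by Lemma \ref{lemm::ext}.

Modulo the ideal generated by the $\phi_h$, the algebra $A$ is a product of Kronecker algebras. There, a general presentation of weight $g_v$ is indecomposable, and its cokernel $S$ is $g_v$-stable, with dimension vector the null root. Hence $g_v$ is indecomposable, and $FG$ maps onto $S$ for a general $G$ of index $g_v$. As $\langle g_v,S\rangle=0$, there is a non-zero map $S\to F\Sigma G$. So $g_v$ is tame. Choose a lamination containing all the $g_v$. By Lemma \ref{lemm::support}(1) and $g_v$-stability, the map $S\to F\Sigma G$ is injective, so $S$ is semistable. Its stable quotient $S(G)$ is annihilated by $g_v$, and so equals $S$. Thus $\alpha_v$ is the null root supported on $v$ and $v'$. Formula \eqref{eq::palu}, applied to simple modules, gives
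\[
\iota(\alpha_v)=\sum_wc^\Delta_{vw}\,g_w .
\]

\emph{The other types.} Let $\sigma$ be an automorphism of $\Delta$ of order $m\in\{2,3\}$, and let $\zeta$ be a primitive $m$-th root of unity. Choose $\epsilon$ to be invariant under $\sigma$, except on the middle edge of $A_{2l}$, which $\sigma$ reverses. Let $\sigma$ act on the path algebra by permuting the vertices, by $a\mapsto a$ and $b\mapsto\zeta b$, and by $\phi_h\mapsto\kappa_h\phi_{\sigma h}$. Here $\kappa_h=\zeta^{-1}$ if $\epsilon(h)=1$ and $h$ is not reversed, and $\kappa_h=1$ otherwise. This action fixes $W$. By \cite{GPP}, the skew group algebra is Morita equivalent to the Jacobian algebra of a quiver with potential, which is Jacobi-finite.

Induction $\Ind$ to the skew group algebra is exact and preserves projective modules. It is adjoint to restriction on both sides, and the restriction of $\Ind M$ is the sum of the twists of $M$. For the orbit $I$ of $v$, put $g_I=\Ind g_v$. The presentations induced from $G_v(\lambda)$ and $G_w(\mu)$ are orthogonal when $\lambda^m\neq\mu^m$. So the $g_I$ are compatible with themselves and with each other.

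Modulo the $\phi_h$, the block of the skew group algebra belonging to $I$ is Morita equivalent to the Kronecker algebra if $I$ is a free orbit. If $I$ is a fixed vertex, it is the path algebra of $\widetilde A_{2m-1}$ with alternating orientation. In both cases, a general presentation of weight $g_I$ has a $g_I$-stable cokernel whose dimension vector is the null root $\Ind\alpha_v$. As before, $g_I$ is tame and $\alpha_I=\Ind\alpha_v$. By \eqref{eq::palu} and adjunction, $\iota$ commutes with $\Ind$. Therefore
\[
c_{IJ}=\sum_{w\in J}c^\Delta_{vw}\qquad(v\in I).
\]
The diagrams $A_{2l-1}$ and $D_{l+1}$ give the two types $B_l$ and $C_l$. The diagram $E_6$ gives $F_4$, the diagram $D_4$ with $m=3$ gives $G_2$, and $A_{2l}$ gives $L_l$.
\end{proof}

In the tadpole examples the quiver has a $2$-cycle. We do not know whether this type occurs for non-degenerate potentials. In the examples of type $A_l$ with $l\ge2$, of type $D_{2l+1}$ and of type $E_6$, the opposition involution is not the identity, so it cannot be omitted from Theorem \ref{theo::homog}.

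\end{document}
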